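\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\K}{\mathbb K}
\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\bff}{\mathbf f}
\newcommand{\bp}{\mathbf p}
\newcommand{\br}{\mathbf r}
\newcommand{\bw}{\mathbf w}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\im}{im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Krylov ideals and hyperinvariant subspaces}
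\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eigenscheme of a square matrix $A$ is cut out by the $2\times2$ minors of $(\bx\,|\,A\bx)$. We consider, for every $k$, the ideal of $k\times k$ minors of $(\bx\,|\,A\bx\,|\cdots|\,A^{k-1}\bx)$, and give an explicit irredundant primary decomposition of every product of these ideals, in every characteristic. The primes that occur are exactly the ideals of the hyperinvariant subspaces of $A$. For a single factor we also find the multiplicities and generators of the components. Finally, we decompose the ideal of $2\times2$ minors of an arbitrary matrix of linear forms with two columns.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation}
Let $A$ be an $N\times N$ matrix over a field $\K$, let $R=\K[x_1,\dots,x_N]$, and let $\bx$ be the column of variables. We assume that the eigenvalues of $A$ lie in $\K$; Remark~\ref{rem:field} removes this assumption. Let $r$ be the degree of the minimal polynomial of $A$. The $k$-th \emph{Krylov ideal} $I_k$ is generated by the $k\times k$ minors of
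\[
(\bx\ |\ A\bx\ |\ \cdots\ |\ A^{k-1}\bx).
\]
Its zeros are the vectors lying in an invariant subspace of dimension less than $k$. Thus $I_1$ is the irrelevant ideal $\fm$, and $I_k\ne0$ precisely for $k\le r$.

The ideal $I_2$ defines the \emph{eigenscheme} of $A$. Abo, Eklund, Kahle and Peterson \cite{AEKP} found a primary decomposition of $I_2$ and showed that it records the numerical data of the Jordan form. It has one component for each eigenvalue $\alpha$ and each size $l$ of a Jordan block belonging to $\alpha$, supported on $\ker(A-\alpha)\cap\im(A-\alpha)^{l-1}$. These subspaces are \emph{hyperinvariant}: every matrix commuting with $A$ preserves them. They are, however, only the minimal layer of the lattice of hyperinvariant subspaces, the part consisting of eigenvectors. We show that the remaining Krylov ideals account for the rest of the lattice, and we extend the decomposition to all their powers and products.

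\subsection*{Results}
Let $\cH_k$ be the finite set of hyperinvariant subspaces on which the minimal polynomial of $A$ has degree exactly $k$. To $W\in\cH_k$ and $n\ge1$, Definition~\ref{def:q} attaches an explicit ideal $\fq_{W,n}$, primary to the ideal $\fp_W$ of $W$. For $r\ge\rho_1\ge\dots\ge\rho_s\ge1$ put
\[
\gamma_k(\rho)=\sum_c\max(\rho_c-k,0),\qquad
\cK(\rho)=\Big\{\,0\le k<\rho_1\ \Big|\ \sum_{c:\,\rho_c>k}(r-\rho_c)\ge r-k-1\Big\}.
\]
Our main result, Theorem~\ref{thm:main}, states that
\[
I_{\rho_1}\cdots I_{\rho_s}=\bigcap_{k\in\cK(\rho)}\ \bigcap_{W\in\cH_k}\fq_{W,\gamma_k(\rho)}
\]
is an irredundant primary decomposition. There is no restriction on the Jordan form, on $\rho$, or on the characteristic. The decomposition of \cite{AEKP} is the case $\rho=(2)$.

In particular, the associated primes of $I_{k+1}$ are the $\fp_W$ with $W\in\cH_k$. Theorem~\ref{thm:mult} gives their multiplicities as products of binomial coefficients. Theorem~\ref{thm:gens} gives determinantal generators and the degree of each $\fq_{W,1}$. For $n\ge2$ the ideal $\fq_{W,n}$ is specified as an isolated component of a sum of powers of determinantal ideals, and we do not list its generators.

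The higher Krylov ideals do not come with binomial generators, so the method of \cite{AEKP} is not available. We instead filter $R$ by ideals of minors and show that each factor is again a ring of the same kind as $R$, attached to a matrix over an Artinian ring (Proposition~\ref{prop:key}). This step can be repeated, and it yields a basis of $R$ adapted to all the ideals in question.

The authors of \cite{AEKP} also ask for the primary decomposition of the $2\times2$ minors of any matrix of linear forms with two columns. Theorem~\ref{thm:pencil} answers this question.

\subsection*{Krylov ideals in commutative algebra}
The functions $\gamma_k$ come from the decomposition of products of generic determinantal ideals by De Concini, Eisenbud and Procesi \cite{DEP}. Analogues were proved by Conca \cite{Co} for Hankel matrices and by Nam \cite{Nam} for extended Hankel matrices. In those settings each ideal of minors is prime, whereas $I_k$ usually has many embedded components.

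For diagonal $A$ the products $I_{\rho_1}\cdots I_{\rho_s}$ are polymatroidal monomial ideals, whose decompositions are known; see \cite{HV,CS}. For a single Jordan block, $I_k$ is an ideal of minors of a Hankel matrix with zeros, shown to be Cohen--Macaulay in \cite{CMRS}. For two-column matrices of linear forms whose minors have the expected codimension, Ramkumar and Sammartano \cite[Section~3]{RS} describe the primary decomposition, and Bruns, Conca and Varbaro \cite{BCV} prove that all powers have linear resolutions. That hypothesis excludes two Jordan blocks with the same eigenvalue. Work in progress on the general two-column case by Nguyen and Varbaro is mentioned in \cite{AEKP}; we know of no published account of it.

We borrow three further ideas. The identification of exterior powers of a polynomial ring with symmetric polynomials is developed by Laksov and Thorup \cite{LT}. Filtering a quotient by fixing the large parts of a shape follows Raicu \cite{Ra}. The presentations of cohomology rings in Section~\ref{sec:gens} are of the kind studied in \cite{GR,RWY}.

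\subsection*{Organization}
Section~\ref{sec:setup} contains definitions, an example, and some identities for minors. Section~\ref{sec:basis} constructs the filtration and the basis. We find the associated primes in Section~\ref{sec:ass} and prove the main theorem in Section~\ref{sec:main}. Section~\ref{sec:gens} computes generators of the components, and Section~\ref{sec:pencil} treats pencils.

\section{Krylov ideals and hyperinvariant subspaces}\label{sec:setup}

The space $M$ of linear forms in $R$ is a $\K[t]$-module via $tu=u\circ A$. Fix a decomposition $M=\bigoplus_{i=1}^m\K[t]e_i$ in which $e_i$ has monic annihilator $f_i$ and $f_{i+1}\mid f_i$. Put
\[
r_i=\deg f_i,\qquad M_i=\bigoplus_{j\ge i}\K[t]e_j,
\]
so that $r_1=r$. Number the roots of $f_1$ so that $f_i=\prod_{j\le r_i}(t-\alpha_j)$. We write $[u_1,\dots,u_k]=\det(t^{b-1}u_a)_{a,b}$ and call this a \emph{minor}. For a submodule $L\subseteq M$, let $I_k(L)$ be generated by the minors with $u_1,\dots,u_k\in L$. Then $I_k=I_k(M)$ and $I_0(L)=R$. If a monic polynomial of degree less than $k$ kills $L$, then $I_k(L)=0$.

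A \emph{chain} over a commutative $\K$-algebra $B$ is a sequence $\bp=(p_1,\dots,p_m)$ of monic polynomials in $B[t]$ with $p_{i+1}\mid p_i$. We set $p_{m+1}=1$. Its \emph{type} is the partition $(\deg p_1,\dots,\deg p_m)$. We write $\bp\mid\bff$ if $p_i\mid f_i$ for all $i$, and $q\subseteq q'$ if $q_i\le q_i'$ for all $i$. The chain $\bff$ has type $\br=(r_1,\dots,r_m)$.

A chain $\bw\mid\bff$ over $\K$ determines the linear prime $\fp_\bw$ generated by $\bigoplus w_i\K[t]e_i$. Its zero set $W_\bw$ is an invariant subspace of dimension $\sum\deg w_i$ on which $A$ has minimal polynomial $w_1$. The following description is due to Fillmore, Herrero and Longstaff \cite{FHL}.

\begin{lemma}\label{lem:hyper}
The hyperinvariant subspaces of $A$ are the $W_\bw$ such that $w_i/w_{i+1}$ divides $f_i/f_{i+1}$ for $1\le i\le m$.
\end{lemma}

\begin{proof}
The algebra $\operatorname{End}_{\K[t]}M$ is generated by $t$, the projections onto the summands, and the maps $e_i\mapsto e_{i+1}$ and $e_{i+1}\mapsto(f_i/f_{i+1})e_i$. A subspace stable under $t$ and the projections has the form $\bigoplus w_i\K[t]e_i$ with $w_i\mid f_i$. Stability under the other maps means $w_{i+1}\mid w_i$ and $w_i\mid w_{i+1}f_i/f_{i+1}$.
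\end{proof}

\begin{definition}\label{def:q}
Let $W=W_\bw\in\cH_k$, let $\mu$ be the type of $\bw$, and let $n\ge1$. Put $n_i=(n-1)(k-\mu_i+1)+1$ and
\[
\fq_{W,n}=\Big(\sum_{i=1}^m I_{\mu_i+1}(M_i)^{\,n_i}\Big)R_{\fp_W}\cap R.
\]
\end{definition}

This ideal is $\fp_W$-primary. To see this, take a zero $v$ of the sum over $\overline\K$, and let $w_i'$ be the monic generator of the ideal of those $g$ for which $gM_i$ vanishes at $v$. Then $v\in W_{\bw'}$, and $\bw'\mid\bff$ has type contained in $\mu$. So the zero set is a finite union of subspaces of dimension at most $\dim W$. It contains $W$, and hence $\fp_W$ is a minimal prime of the sum.

\begin{example}
Let $A$ be nilpotent with blocks of sizes $3$ and $1$, so that $A\bx=(x_2,x_3,0,0)^T$. Then
\[
I_3=( x_3^3,\,x_3^2x_4)=( x_3^2)\cap( x_3^3,\,x_4).
\]
The components are supported on $\ker A^2$ and $\im A$. These are the two members of $\cH_2$, of types $(2,1)$ and $(2,0)$. Neither is associated to the eigenscheme.
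\end{example}

We now set up a way of computing with minors; it works over any base ring $B$. For a finite ordered set $Y$, take variables $t_a$, $a\in Y$, and put
\[
\Delta_Y=\prod_{a<b}(t_b-t_a),\qquad P_Y(t)=\prod_{a\in Y}(t-t_a).
\]
Given elements $u_a\in M$ indexed by a finite set $X$, let $\Phi\mapsto\langle\Phi\rangle$ be the linear map on polynomials in the $t_a$ with $\langle\prod t_a^{\nu_a}\rangle=\prod(t^{\nu_a}u_a)$. Then $\langle\Delta_X\prod t_a^{\nu_a}\rangle=[t^{\nu_a}u_a:a\in X]$. Consequently, for $Y\subseteq X$,
\begin{equation}\label{eq:div}
\Delta_Y\mid\Phi\ \Longrightarrow\ \langle\Phi\rangle\text{ is in the ideal generated by the }[t^{\nu_a}u_a:a\in Y].
\end{equation}
For instance, a minor with $k$ of its arguments in $L$ lies in $I_k(L)$. Writing $\rem$ for the remainder, Lagrange interpolation reads
\begin{equation}\label{eq:lag}
\Delta_Y\rem(g,P_Y)=\sum_{a\in Y}\pm g(t_a)\,\Delta_{Y\setminus a}\,P_{Y\setminus a}(t).
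\end{equation}

Let $\partial_Y\Phi$ be the antisymmetrization of $\Phi$ in the variables of $Y$, divided by $\Delta_Y$. This operator is linear over the symmetric polynomials. It identifies $\bigwedge^{|Y|}B[t]$ with the ring of symmetric polynomials, taking the monomial basis to the Schur polynomials. Since $g(t_b)=\rem(g,P_Y)(t_b)$ for $b\in Y$, we have
\begin{equation}\label{eq:partial}
\partial_Y\Big(\prod_{a\in Y}g_a(t_a)\Big)=\det\big(\text{coefficients of the }\rem(g_a,P_Y)\big).
\end{equation}

For a partition $z$ write $I^z(L)=\prod_cI_{z_c}(L)$ and $I^z=I^z(M)$. Write $z\succeq\rho$ if $\gamma_k(z)\ge\gamma_k(\rho)$ for all $k\ge0$. This is weak majorization; it is equivalent to $z_1+\dots+z_c\ge\rho_1+\dots+\rho_c$ for all $c$.

\begin{lemma}\label{lem:dom}
If $z\succeq\rho$, then $I^z(L)\subseteq I^\rho(L)$.
\end{lemma}

\begin{proof}
One obtains $\rho$ from $z$ by deleting boxes and by replacing pairs of parts $(b+1,a-1)$ with $(b,a)$, where $a\le b$. Deleting a box enlarges the ideal. For the other move, take disjoint sets with $|X|=a-1$ and $|Y|=b+1$. By \eqref{eq:lag},
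\[
\Delta_X\Delta_YP_X(t)=\sum_{c\in Y}\pm\Delta_{X\cup c}\,\Delta_{Y\setminus c}\,P_{Y\setminus c}(t).
\]
Comparing coefficients of $t^{a-1}$ and applying $\langle\cdot\rangle$ gives $I_{a-1}(L)I_{b+1}(L)\subseteq I_a(L)I_b(L)$.
\end{proof}

Define
\[
J_{k,n}(L)=\sum_{\gamma_k(z)\ge n}I^z(L),\qquad J_{k,n}=J_{k,n}(M).
\]
Lemma~\ref{lem:dom} gives $I_k(L)^{a-1}I_{k+a}(L)\subseteq I_{k+1}(L)^a$. Hence
\begin{equation}\label{eq:local}
J_{k,n}(L)R_\fp=I_{k+1}(L)^nR_\fp\quad\text{for every prime }\fp\not\supseteq I_k(L).
\end{equation}

\section{A basis of products of minors}\label{sec:basis}

\subsection{The filtration by type}
In this subsection $\bff$ is any chain of type $\br$ over a commutative $\K$-algebra $B$. Let $E=E(\bff)$ be the symmetric algebra over $B$ of $\bigoplus(B[t]/(f_i))e_i$. It is the polynomial ring over $B$ in the variables $t^\nu e_i$, $0\le\nu<r_i$. Minors and Krylov ideals are defined in $E$ as in $R$.

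For a partition $q=(q_1,\dots,q_m)$ put $X_i=\{1,\dots,q_i\}$, $X=X_1$ and $Y_i=X_i\setminus X_{i+1}$. A minor $[u_a:a\in X]$ has \emph{type} $q$ if $u_a\in B[t]e_i$ for $a\in Y_i$. It vanishes unless $q\subseteq\br$. Order the types lexicographically. Let $F_q$ be generated by the minors of type at least $q$, and $F_q^+$ by those of type greater than $q$. Thus $F_0=E$ and $F_{(k,0,\dots,0)}=I_k$.

Let $q\subseteq\br$, and let $S_q\subseteq B[t_a:a\in X]$ consist of the polynomials symmetric in each $Y_i$. The polynomials $p_i=P_{X_i}$ form the universal chain $\bp$ of type $q$. Let $B_q$ be the quotient of $S_q$ by the coefficients of all $\rem(f_i,p_i)$. It represents the chains of type $q$ dividing $\bff$. Put $E_q=E(\bp)$, formed over $B_q$, and let $\epsilon_q:E\to E_q$ be the natural map.

The algebra representing the monic divisors of degree $d$ of a monic polynomial of degree $e$ is free of rank $\binom ed$. Indeed, it is a base change of the extension of invariant rings for $\mathfrak S_d\times\mathfrak S_{e-d}\subseteq\mathfrak S_e$. Choosing the divisor $p_i/p_{i+1}$ of $f_i/p_{i+1}$ for $i=m,\dots,1$ in turn shows that $B_q$ is free over $B$ of rank
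\begin{equation}\label{eq:rank}
\prod_{i=1}^m\binom{r_i-q_{i+1}}{q_i-q_{i+1}}.
\end{equation}

Take $u_a=e_i$ for $a\in Y_i$, and let $\partial=\prod_i\partial_{Y_i}$. Since minors are alternating, $\theta_q(\partial\Phi)=\langle\Phi\Delta_X\rangle$ defines a $B$-linear map from $S_q$ onto the span of the minors of type $q$. If $\tau$ is a monomial with $\partial\tau=1$, then $\theta_q(\phi)=\langle\phi\tau\Delta_X\rangle$. Put $\delta_q=\theta_q(1)$.

\begin{proposition}\label{prop:key}
The map $S_q\otimes_BE\to F_q$, $\phi\otimes g\mapsto\theta_q(\phi)g$, induces an isomorphism of graded $E$-modules
\[
E_q(-q_1)\cong F_q/F_q^+.
\]
\end{proposition}

\begin{proof}
The map onto $F_q/F_q^+$ is surjective. The ring $E_q$ is the quotient of $S_q\otimes E$ by the coefficients of the $\rem(f_i,p_i)$ and by the elements $t^\nu p_ie_i$. We check that the multiples of these relations map to zero.

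By \eqref{eq:lag}, $\Delta_X$ times a coefficient of $\rem(f_i,p_i)$ lies in the ideal generated by the $f_i(t_a)$, $a\in X_i$. The map $\langle\cdot\rangle$ kills this ideal, because $f_ie_j=0$ for $j\ge i$.

For the second kind of relation, adjoin an index $b$ with $u_b=e_i$. The image of $\phi\,t^\nu p_ie_i$ is $\langle\phi\tau t_b^\nu\,p_i(t_b)\Delta_X\rangle$. If $q_i=q_1$, then $p_i(t_b)\Delta_X=\pm\Delta_{X\cup b}$. Otherwise \eqref{eq:lag} gives
\[
p_i(t_b)\Delta_X=\sum_{a\in X\setminus X_i}\pm p_i(t_a)\,\Delta_{(X\setminus a)\cup b}.
\]
Each set on the right has type greater than $q$, since an index belonging to some $e_j$ with $j<i$ has been replaced by one belonging to $e_i$. By \eqref{eq:div} the image lies in $F_q^+$. So we have surjections $E_q(-q_1)\to F_q/F_q^+$.

We now count ranks. Consider monomials in variables $y_{ij}$, where $1\le i\le m$ and $1\le j\le r_i$. For a monomial $\omega$, let $T_i$ be the set of $j$ such that some $y_{i'j}$ with $i'\ge i$ divides $\omega$. Then $T_m\subseteq\dots\subseteq T_1$ and $T_i\subseteq\{1,\dots,r_i\}$. The number of such flags with $|T_i|=q_i$ is \eqref{eq:rank}. The monomials with a given flag are those of the form
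\begin{equation}\label{eq:strip}
\omega=\omega'\prod_i\prod_{j\in T_i\setminus T_{i+1}}y_{ij},
\end{equation}
where $\omega'$ is any monomial in the $y_{ij}$ with $j\in T_i$. Hence $E$ and $\bigoplus_qE_q(-q_1)$ are free over $B$ of the same rank in each degree. Lifts of homogeneous bases of the $E_q$ generate $E$, so they form a basis. The lifts belonging to types greater than $q$ span $F_q^+$. Therefore every surjection is injective.
\end{proof}

We will use the following observation twice. There is a faithfully flat $B_q$-algebra $B'$ over which $f_1/p_1$ splits into linear factors. Over $B'$, the polynomial $p_1$ has nested monic multiples dividing $f_1$ of all degrees from $q_1$ to $r_1$. Replacing $p_1$ by one of them \emph{enlarges} $\bp$ to a chain of type $(z,q_2,\dots,q_m)$, for any $z$ with $q_1\le z\le r_1$.

\begin{lemma}\label{lem:embed}
\begin{enumerate}
\item[(a)] The polynomial $\epsilon_q(\delta_q)$ takes the value $\pm1$ at a $B_q$-point, and $F_q\cap\ker\epsilon_q=F_q^+$.
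\item[(b)] For $k\le r_1$ we have $I_{k+1}=\bigcap_{q_1=k}\ker\epsilon_q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The map $\epsilon_q$ kills each $I_{q_i+1}(M_i)$. So it kills the minors of types not contained in $q$, and in particular $F_q^+$.

Consider a minor of type $q$ with arguments $g_ae_i$, $a\in Y_i$. In $E_q$, column operations replace $1,t,\dots,t^{q_1-1}$ by the monic polynomials $t^bp_{i+1}$, $0\le b<|Y_i|$. As $p_{i+1}$ kills $M_{i+1}$, the matrix becomes block triangular. The determinant of the $i$-th diagonal block is an alternating multilinear function of the $g_a$ modulo $p_i/p_{i+1}=P_{Y_i}$. By \eqref{eq:partial} it equals
\[
\partial_{Y_i}\Big(\prod_{a\in Y_i}g_a(t_a)\Big)\,\eta_i,\qquad
\eta_i=\det\big(t^{a+b}p_{i+1}e_i\big)_{0\le a,b<|Y_i|}.
\]
Thus $\epsilon_q\theta_q(\phi)=\phi\prod\eta_i$. So the map $E_q\cong F_q/F_q^+\to E_q$ induced by $\epsilon_q$ is multiplication by $\epsilon_q(\delta_q)=\prod\eta_i$.

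Set the variables $t^{q_i-1}e_i$ of $E_q$ equal to $1$ and the others to $0$. Each Hankel matrix above becomes antitriangular with antidiagonal entries $1$, so $\prod\eta_i$ becomes $\pm1$. A polynomial whose coefficients generate the unit ideal is a nonzerodivisor. This proves (a).

(b) The inclusion $\subseteq$ is clear. Let $g\notin I_{k+1}$, and take the largest $q$ with $g\in F_q$. Then $q_1\le k$, and $\epsilon_q(g)\ne0$ by (a). Enlarge $\bp$ to type $q'=(k,q_2,\dots,q_m)$. The map $E\to B'\otimes_{B_q}E_q$ does not kill $g$ and factors through $\epsilon_{q'}$.
\end{proof}

\subsection{Standard elements}
We return to $B=\K$ and $E=R$. Specializing Lemma~\ref{lem:embed}(a) gives
\begin{equation}\label{eq:unit}
\delta_\mu\notin\fp_\bw\quad\text{if $\bw$ has type $\mu$}.
\end{equation}
In particular $I_{\mu_i}(M_i)\not\subseteq\fp_\bw$ for every $i$.

A \emph{pattern} is a sequence of partitions $\pi=(q^1,\dots,q^c)$ with $\br\supseteq q^1\supseteq\dots\supseteq q^c$. Put $\pi_i=(q_i^1,\dots,q_i^c)$. Starting from $B_\emptyset=\K$ and $E_\emptyset=R$, define $B_{\pi,q}=(B_\pi)_q$ and $E_{\pi,q}=(E_\pi)_q$ by applying the previous subsection to the last universal chain.

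The ring $B_\pi$ is Artinian, and its residue fields are all $\K$ because $f_1$ splits. Since $E_\pi$ is a polynomial ring over $B_\pi$, a composition series of $B_\pi$ shows that
\begin{equation}\label{eq:primefilt}
E_\pi\text{ has a finite filtration with factors }R/\fp_\bw,\ \ \bw\text{ of type }q^c.
\end{equation}

Repeated use of Proposition~\ref{prop:key} gives ideals $F_\pi^+\subseteq F_\pi$ of $R$ with
\[
F_\pi/F_\pi^+\cong E_\pi(-|\pi_1|).
\]
Here $F_\emptyset=R$ and $F_\emptyset^+=0$, while $F_{\pi,q}$ and $F_{\pi,q}^+$ are the preimages in $F_\pi$ of the ideals $F_q$ and $F_q^+$ of $E_\pi$. For $g\in R$ and $\phi_j\in S_{q^j}$, taken over $\K$, the element $\phi_1\cdots\phi_c\,g$ of $E_\pi$ corresponds to $\theta_{q^1}(\phi_1)\cdots\theta_{q^c}(\phi_c)\,g$.

For each pattern $\pi$ with nonzero terms, choose a $\K$-basis of $B_\pi$ consisting of products $\phi_1\cdots\phi_c$. We call the corresponding elements $\theta_{q^1}(\phi_1)\cdots\theta_{q^c}(\phi_c)$ \emph{standard}, with pattern $\pi$. They have degree $|\pi_1|$ and lie in $I^{\pi_i}(M_i)$ for every $i$. We regard their patterns as continued by zeros.

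In degree $d$, only patterns ending in $0$ contribute after $d+1$ steps of the filtration, and $E_{\pi,0}=B_\pi$. Hence \emph{the standard elements form a basis of $R$}. Moreover, if $\pi$ has length $c$, then $F_\pi$ is spanned by the standard elements whose pattern, truncated to length $c$, is lexicographically at least $\pi$. The same holds for $F_\pi^+$ with strict inequality.

\begin{proposition}\label{prop:span}
The ideal $I^\rho(M_i)$ is spanned by the standard elements whose pattern satisfies $\pi_i\succeq\rho$. Consequently $J_{k,n}(M_i)$ is spanned by those with $\gamma_k(\pi_i)\ge n$, and
\[
I^\rho=\bigcap_{0\le k<\rho_1}J_{k,\gamma_k(\rho)}.
\]
\end{proposition}

\begin{proof}
These elements lie in $I^\rho(M_i)$ by Lemma~\ref{lem:dom}, so it suffices to bound the dimension in each degree from above. That dimension is the rank of a matrix whose entries are polynomials in $\alpha_1,\dots,\alpha_r$. It can only increase if we replace the $\alpha_j$ by indeterminates and $\K$ by $\K(\alpha_1,\dots,\alpha_r)$.

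After this replacement, the $i$-th summand of $M$ has a basis $y_{ij}$, $j\le r_i$, with $ty_{ij}=\alpha_jy_{ij}$. A minor of such variables is their product times a Vandermonde determinant. So $I_k(M_i)$ is generated by the products of $k$ variables $y_{i'j}$ with $i'\ge i$ and distinct $j$.

Repeating the factorization \eqref{eq:strip} assigns a pattern $\pi$ to each monomial $\omega$, and by \eqref{eq:rank} exactly $\dim B_\pi$ monomials have pattern $\pi$. Let $d_j$ be the degree of $\omega$ in the variables $y_{i'j}$, $i'\ge i$. Each step lowers every positive $d_j$ by one, so $\pi_i$ is the partition conjugate to $(d_j)_j$. Thus $\gamma_k(\pi_i)$ is the sum of all but the $k$ largest $d_j$. If $\omega\in I^\rho(M_i)$, this sum is at least $\gamma_k(\rho)$, because the $c$-th factor of a generator has at least $\rho_c-k$ variables outside any $k$ given values of $j$. So $\pi_i\succeq\rho$, which is the required bound.
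\end{proof}

The description of $F_\pi$ and $F_\pi^+$ by standard elements gives the following lemma at once.

\begin{lemma}\label{lem:filt}
Let $J$ be an ideal spanned by standard elements. Let $\Pi$ be a finite set of patterns, none an initial segment of another. Suppose that the standard elements outside $J$ are exactly those whose pattern begins with a member of $\Pi$. Then the ideals $J+F_\pi$, $\pi\in\Pi$, taken in lexicographic order, filter $R/J$ with factors $E_\pi(-|\pi_1|)$.
\end{lemma}

\begin{corollary}
For $\rho_1\le r$, the ideal $I^\rho$ has a linear resolution, and its Betti numbers depend only on $\rho$ and $\br$.
\end{corollary}

\begin{proof}
Let $\Pi$ consist of the patterns $(q^1,\dots,q^c)$ for which $c$ is the first index with $q_1^1+\dots+q_1^c<\rho_1+\dots+\rho_c$. By Lemma~\ref{lem:filt} and \eqref{eq:primefilt}, $R/I^\rho$ is filtered by modules $(R/\fp_\bw)(-d)$ with $d<|\rho|$. So its regularity is less than $|\rho|$. The Hilbert function, and with it the Betti numbers, is determined by Proposition~\ref{prop:span} and \eqref{eq:rank}.
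\end{proof}

\section{Associated primes and multiplicities}\label{sec:ass}

Fix $0\le k<r$ and $n\ge1$. Call a pattern $\pi$, possibly empty, \emph{admissible} if all parts of $\pi_1$ exceed $k$ and $\gamma_k(\pi_1)<n$. Such a pattern has at most $n-1$ terms. By Proposition~\ref{prop:span}, Lemma~\ref{lem:filt} applies to $J_{k,n}$ with
\begin{equation}\label{eq:Pi}
\Pi=\{(\pi,q)\mid\pi\text{ admissible},\ q_1\le k\}.
\end{equation}
For fixed $\pi$, the members $(\pi,q)$ are consecutive. Together they give the subquotient
\begin{equation}\label{eq:coarse}
(J_{k,n}+F_\pi)\big/(J_{k,n}+F_{\pi,(k+1,0,\dots,0)})\ \cong\ E_\pi/I_{k+1}E_\pi,
\end{equation}
where we ignore the shift in degree.

\begin{proposition}\label{prop:ass}
Every associated prime of $R/J_{k,n}$ is $\fp_W$ for some $W\in\cH_k$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:embed}(b) over $B_\pi$, the module \eqref{eq:coarse} embeds in $\prod_{q_1=k}E_{\pi,q}$. By \eqref{eq:primefilt}, every associated prime is therefore some $\fp_\bw$ with $\deg w_1=k$.

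To see that $W_\bw$ is hyperinvariant, we may extend scalars to $\overline\K$. The group $\operatorname{Aut}_{\K[t]}M$ preserves $J_{k,n}$. It is a dense open subset of the vector space $\operatorname{End}_{\K[t]}M$, so it is connected and spans that space. Being connected, it fixes each of the finitely many associated primes. Hence their linear parts are stable under all endomorphisms.
\end{proof}

\begin{theorem}\label{thm:mult}
The associated primes of $R/I_{k+1}$ are exactly the $\fp_W$ with $W\in\cH_k$. For $W=W_\bw\in\cH_k$ and $\fp=\fp_W$, the module $H^0_\fp((R/I_{k+1})_\fp)$ has length
\[
e(W)=\prod_\alpha\prod_{i=1}^m\binom{\ord_\alpha(f_i/f_{i+1})}{\ord_\alpha(w_i/w_{i+1})},
\]
where $\alpha$ runs over the distinct eigenvalues and $\ord_\alpha$ is the order of vanishing at $\alpha$.
\end{theorem}

\begin{proof}
Since $J_{k,1}=I_{k+1}$ and $e(W)>0$, it suffices by Proposition~\ref{prop:ass} to compute the length. Let $X=\{1,\dots,k\}$, let $C=B_{(k,0,\dots,0)}$ with its universal divisor $p=P_X$ of $f_1$, and put $G=(C\otimes R)/(pM)$.

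By \eqref{eq:unit}, some $k\times k$ minor is a unit in $R_\fp$. Over an $R_\fp$-algebra, $I_{k+1}$ therefore vanishes if and only if $g(A)\bx=0$ for a monic $g$ of degree $k$. Such a $g$ is unique, and it divides $f_1$ because $\rem(f_1,g)$ also kills $\bx$. Hence $(R/I_{k+1})_\fp\cong G_\fp$.

For $T=\{j_1<\dots<j_k\}\subseteq\{1,\dots,r\}$, let $\bw_T$ be the chain with
\[
w_{T,i}=\prod_{j\in T,\ j\le r_i}(t-\alpha_j),
\]
and put $\fp_T=\fp_{\bw_T}$. Exactly $e(W)$ sets $T$ have $\bw_T=\bw$. Order the sets by decreasing $\dim R/\fp_T$, breaking ties by increasing $\sum j_a$ and then arbitrarily. Raising elements of $T$ makes it later in this order. Put
\[
g_j=\prod_{l<j}(t-\alpha_l),\qquad s_T=\partial_X\Big(\prod_ag_{j_a}(t_a)\Big)\in C.
\]
By \eqref{eq:partial}, the class of $\partial_X(\prod h_a(t_a))$ in $C$ is alternating in the $h_a$ and depends only on their classes modulo $f_1=g_{r+1}$. So the $s_T$ span $C$, and they generate $G$ over $R$.

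We claim that $\fp_Ts_T\subseteq\sum_{T'>T}Rs_{T'}$ in $G$. Fix $i$, let $h=\deg w_{T,i}$, and put
\[
\Phi=\prod_{a\le h}(t-t_a)\prod_{a\le k}g_{j_a}(t_a).
\]
For $a>h$ we have $f_i\mid g_{j_a}$ and $f_i(t_a)\in(f_i(t),\,t-t_a)$. Thus $\Phi$, and hence $\partial_X\Phi$, lies in the ideal $(p(t),f_i(t))$. It follows that $(\partial_X\Phi)\,t^\nu e_i=0$ in $G$. On the other hand, the identity
\[
(t-t_a)g_j(t_a)=(t-\alpha_j)g_j(t_a)-g_{j+1}(t_a)
\]
shows that $\partial_X\Phi\in s_Tw_{T,i}(t)+\sum_{T'>T}s_{T'}\K[t]$ in $C[t]$. This proves the claim.

So $G$ has a filtration whose factors are quotients of the $R/\fp_T$. The dimension of a graded piece of $G$ can only drop when the $\alpha_j$ are replaced by indeterminates, and in that case $G=\prod_TR/\fp_T$. Hence the factors are exactly the $R/\fp_T$. Their dimensions increase weakly from the bottom of the filtration to the top. After localizing at $\fp$, the $e(W)$ factors with $\fp_T=\fp$ are at the bottom, and the others have no $\fp$-torsion.
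\end{proof}

\begin{lemma}\label{lem:colon}
If all parts of $z$ lie in $\{k+1,\dots,r\}$ and $n=\gamma_k(z)+1$, then $J_{k,n}:I^z=I_{k+1}$.
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ holds by definition. Let $g\notin I_{k+1}$. By Lemma~\ref{lem:embed}(b), $\epsilon_q(g)\ne0$ for some $q$ with $q_1=k$. The pattern $\pi$ with terms $q^j=(z_j,q_2,\dots,q_m)$ is admissible. Enlarging the universal chain of type $q$ to these types gives a map of $R$-algebras $E_\pi\to B'\otimes_{B_q}E_q$, which kills $I_{k+1}$ but not $g$. So $g\prod_j\delta_{q^j}$ has nonzero class in \eqref{eq:coarse}, and it is not in $J_{k,n}$. Since $\prod_j\delta_{q^j}\in I^z$, the lemma follows.
\end{proof}

\section{Primary decomposition of products}\label{sec:main}

By Proposition~\ref{prop:ass}, Theorem~\ref{thm:mult} and \eqref{eq:local}, $J_{k,n}$ is the $n$-th symbolic power of $I_{k+1}$, formed with respect to all associated primes. We decompose it first.

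\begin{proposition}\label{prop:symb}
For $0\le k<r$ and $n\ge1$ we have $J_{k,n}=\bigcap_{W\in\cH_k}\fq_{W,n}$.
\end{proposition}

\begin{proof}
Write $J=J_{k,n}$. Fix $W\in\cH_k$, with $\mu$ and $n_i$ as in Definition~\ref{def:q}, and put $D=\sum_iJ_{\mu_i,n_i}(M_i)$. The first summand is $J$. By \eqref{eq:local} and \eqref{eq:unit}, $\fq_{W,n}=DR_{\fp_W}\cap R$. We claim that $\fp_W\notin\Ass(D/J)$.

The filtration of $R/J$ indexed by \eqref{eq:Pi} induces one on $D/J$, whose factor at $(\pi,q)$ is a submodule of $E_{\pi,q}$. If $q\not\subseteq\mu$, then $\fp_W$ is not associated to this factor, by \eqref{eq:primefilt}. Suppose that $q\subseteq\mu$, and let $\pi=(q^1,\dots,q^c)$, so that $c\le n-1$. Any pattern $\sigma$ beginning with $(\pi,q)$ satisfies
\[
\gamma_{\mu_i}(\sigma_i)\le\sum_{j\le c}(q_1^j-\mu_i)=\gamma_k(\pi_1)+c(k-\mu_i)\le(n-1)(k-\mu_i+1)<n_i
\]
for every $i$. By Proposition~\ref{prop:span}, $D$ is spanned by standard elements, and none of them has such a pattern. So this factor is zero, and the claim follows.

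Now let $L=(\bigcap_W\fq_{W,n})/J$. If $L\ne0$, it has an associated prime, which by Proposition~\ref{prop:ass} is some $\fp_W$ with $W\in\cH_k$. But $L_{\fp_W}\subseteq(D/J)_{\fp_W}$ for the corresponding $D$. This contradicts the claim.
\end{proof}

\begin{theorem}\label{thm:main}
Let $r\ge\rho_1\ge\dots\ge\rho_s\ge1$. Then
\[
I_{\rho_1}\cdots I_{\rho_s}=\bigcap_{k\in\cK(\rho)}\ \bigcap_{W\in\cH_k}\fq_{W,\gamma_k(\rho)}
\]
is an irredundant primary decomposition.
\end{theorem}

\begin{proof}
Let $0\le k<\rho_1$, and let $h$ be the number of parts of $\rho$ exceeding $k$. Then $\gamma_k(\rho)=\gamma_{k+1}(\rho)+h$, and
\[
k\in\cK(\rho)\iff\gamma_{k+1}(\rho)\le(h-1)(r-k-1).
\]
In particular $\rho_1-1\in\cK(\rho)$.

Suppose that $k\notin\cK(\rho)$. A partition $z$ with parts at most $r$ and $\gamma_{k+1}(z)\ge\gamma_{k+1}(\rho)$ must have at least $h$ parts exceeding $k$. Hence $\gamma_k(z)\ge\gamma_k(\rho)$. So $J_{k+1,\gamma_{k+1}(\rho)}\subseteq J_{k,\gamma_k(\rho)}$, and the term $k$ can be omitted from the intersection in Proposition~\ref{prop:span}. Proposition~\ref{prop:symb} now gives the stated equality.

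The radicals of the components are distinct, so it remains to show that each is associated. Let $k\in\cK(\rho)$. There is a partition $z$ with $h-1$ parts such that $\rho_c\le z_c\le r$ and $\gamma_{k+1}(z)=\gamma_{k+1}(\rho)$. It satisfies $\gamma_k(z)=\gamma_k(\rho)-1$ and $(z,k+1)\succeq(\rho_1,\dots,\rho_h)$. Put $\mathfrak a=I_{\rho_{h+1}}\cdots I_{\rho_s}$. This ideal contains a power of $I_k$, so by \eqref{eq:unit} it lies in no associated prime of $I_{k+1}$. Lemmas~\ref{lem:dom} and~\ref{lem:colon} give
\[
I_{k+1}\subseteq I^\rho:I^z\mathfrak a\subseteq(J_{k,\gamma_k(\rho)}:I^z):\mathfrak a=I_{k+1}:\mathfrak a=I_{k+1}.
\]
Thus $R/I_{k+1}$ embeds in a finite direct sum of copies of $R/I^\rho$. By Theorem~\ref{thm:mult}, every $\fp_W$ with $W\in\cH_k$ is associated to $R/I^\rho$.
\end{proof}

Taking $\rho=(2,\dots,2)$ gives the powers of the ideal of the eigenscheme.

\begin{corollary}
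Let $r\ge2$. If $n=1$ or $r=2$, then $I_2^n=\bigcap_{W\in\cH_1}\fq_{W,n}$. Otherwise $I_2^n=\fm^{2n}\cap\bigcap_{W\in\cH_1}\fq_{W,n}$. Both decompositions are irredundant.
\end{corollary}

\begin{remark}\label{rem:field}
If the eigenvalues do not lie in $\K$, apply Theorem~\ref{thm:main} over $\overline\K$ and contract to $R$. The $e_i$ can be chosen over $\K$, so conjugate subspaces give conjugate components, and these have the same contraction. The associated primes over $\K$ are the contractions of those over $\overline\K$. One obtains an irredundant decomposition with one component for each $\operatorname{Aut}(\overline\K/\K)$-orbit of subspaces.
\end{remark}

\section{Generators of the components}\label{sec:gens}

For an eigenvalue $\alpha$, let $M_i^\alpha$ be the $(t-\alpha)$-primary part of $M_i$, and put $r_i^\alpha=\ord_\alpha f_i$.

\begin{theorem}\label{thm:gens}
Let $W=W_\bw\in\cH_k$ and $\mu_i^\alpha=\ord_\alpha w_i$. Then
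\[
\fq_{W,1}=\sum_\alpha\ \sum_{1\le i<j\le m+1}I_{\mu_i^\alpha-\mu_j^\alpha+1}\big(f_jM_i^\alpha\big),
\qquad
\deg R/\fq_{W,1}=\prod_\alpha\prod_{i=1}^m\binom{r_i^\alpha-\mu_{i+1}^\alpha}{\mu_i^\alpha-\mu_{i+1}^\alpha}.
\]
\end{theorem}

The proof needs a lemma from Schubert calculus. We use the standard description of the cohomology of Grassmann bundles \cite[Chapter~14]{Fu}. For $T\subseteq\{1,\dots,r\}$ with $|T|=q_i$, consider the Schur polynomial
\[
\sigma_{i,T}=\det(t_a^{\,l-1})_{a\in X_i,\,l\in T}\big/\Delta_{X_i}\in S_q.
\]

\begin{lemma}\label{lem:schubert}
Let $f_i=t^{r_i}$ and $q\subseteq\mu\subseteq\br$. The kernel of the map $B_q\to B_{\mu,q}$ classifying the second chain is generated by the $\sigma_{i,T}$ such that, for some $j$ with $i<j\le m+1$, more than $\mu_i-\mu_j$ elements of $T$ exceed $r_j$.
\end{lemma}

\begin{proof}
Let $\mathcal F$ be the variety of flags $U_m\subseteq\dots\subseteq U_1\subseteq\C^r$ with $\dim U_i=q_i$. Let $\mathcal Y_q\subseteq\mathcal F$ be defined by $U_i\subseteq\C^{r_i}$. Let $\mathcal Y_{\mu,q}$ consist of the pairs $(U',U)\in\mathcal Y_\mu\times\mathcal Y_q$ with $U_i\subseteq U_i'$. Both $\mathcal Y_q$ and $\mathcal Y_{\mu,q}$ are towers of Grassmann bundles. Their cohomology rings with coefficients in $\K$ are therefore $B_q$ and $B_{\mu,q}$, the $t_a$ with $a\in X_i$ being the Chern roots of $U_i$. Our map is pullback along the projection $\mathcal Y_{\mu,q}\to\mathcal Y_q$.

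This projection is equivariant for the upper triangular group, so its image $Z$ is a closed union of Schubert cells. A unipotent subgroup acts simply transitively on each cell, so the projection has a section over each cell of $Z$. The closures of these sections push forward to a basis of $H_*(Z;\K)$. Hence $H^*(Z;\K)\to B_{\mu,q}$ is injective, and we need the kernel of $B_q\to H^*(Z;\K)$.

We claim that $Z=\mathcal Y_q\cap\bigcap_{i<j}Z_{ij}$, where
\[
Z_{ij}=\{U\in\mathcal F\mid\dim U_i/(U_i\cap\C^{r_j})\le\mu_i-\mu_j\}.
\]
The inclusion $\subseteq$ holds because $U_i/(U_i\cap\C^{r_j})$ is a subquotient of $U_i'/U_j'$. For the converse it suffices to lift a coordinate flag, given by sets $T_m\subseteq\dots\subseteq T_1$. Put $T_0'=\{1,\dots,r\}$, and obtain $T_i'$ by adding to $T_i$ the $\mu_i-q_i$ smallest elements of $T_{i-1}'\setminus T_i$. We show by induction that, for all $j\ge i$, at least $\mu_j$ elements of $T_i'$ are at most $r_j$. If no added element exceeds $r_j$, this follows from $U\in Z_{ij}$, or from $U\in\mathcal Y_q$ when $j=i$. Otherwise $T_i'$ contains every element of $T_{i-1}'$ that is at most $r_j$, and the inductive hypothesis applies. Taking $j=i$ shows that the $T_i'$ define a point of $\mathcal Y_\mu$. The claim follows.

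Restriction from $H^*(\mathcal F;\K)$ to a closed union of cells is surjective, and its kernel is spanned by the classes dual to the missing cells. So our kernel is the image of the sum of the kernels for the $Z_{ij}$. Each $Z_{ij}$ is the preimage of a Schubert variety in the Grassmannian of $q_i$-planes. By the Leray--Hirsch theorem, its kernel is generated by the classes dual to the cells missing from that Schubert variety. Up to sign these are the stated $\sigma_{i,T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gens}]
Let $\mu$ be the type of $\bw$, let $\fp=\fp_W$, and put $D=\sum_iI_{\mu_i+1}(M_i)$. Then $F_\mu^+\subseteq D\subseteq\ker\epsilon_\mu$. By \eqref{eq:unit}, $F_\mu$ becomes the unit ideal in $R_\fp$. By Lemma~\ref{lem:embed}(a) the three ideals then agree in $R_\fp$, and $(R/D)_\fp\cong(E_\mu)_\fp$ by Proposition~\ref{prop:key}.

Let $B_W$ be the local factor of $B_\mu$ at $\bw$, and let $E_W$ be the corresponding factor of $E_\mu$. Its only associated prime is $\fp$, and the other factors vanish after localizing at $\fp$. Hence $\fq_{W,1}=\ker(R\to E_W)$, and this ideal has degree $\dim_\K B_W$.

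By Hensel's lemma, a chain lifting $\bw$ over an Artinian local ring factors uniquely into pairwise comaximal chains, one for each eigenvalue. So $B_W$, $E_W$ and the map $R\to E_W$ are tensor products over the eigenvalues. The kernel of a tensor product of $\K$-algebra maps is generated by the kernels of the factors. Replacing $A$ by $A-\alpha$ does not change the minors. We may therefore assume that $f_i=t^{r_i}$. Then $B_W=B_\mu$, and \eqref{eq:rank} gives the degree.

Let $\fq'=\sum_{i<j}I_{\mu_i-\mu_j+1}(t^{r_j}M_i)$. In $E_\mu$, the monic polynomial $p_i/p_j$ of degree $\mu_i-\mu_j$ kills $t^{r_j}M_i$. So $\fq'\subseteq\ker\epsilon_\mu$. For equality it suffices, by descending induction on $q$, to prove
\[
F_q\cap\ker\epsilon_\mu\subseteq\fq'+F_q^+.
\]
If $q\not\subseteq\mu$, the minors of type $q$ lie in one of the summands $I_{\mu_i+1}(M_i)$ of $\fq'$.

Let $q\subseteq\mu$. Applying Proposition~\ref{prop:key} to both $R$ and $E_\mu$, we see that the map induced by $\epsilon_\mu$ on $F_q/F_q^+$ is
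\[
E_q\longrightarrow E_{\mu,q}=B_{\mu,q}\otimes_{B_q}E_q.
\]
As $E_q$ is free over $B_q$, the kernel is generated by the $\sigma_{i,T}$ of Lemma~\ref{lem:schubert}. Take one of them, and put $h=\mu_i-\mu_j+1$. Expand the determinant $\sigma_{i,T}\Delta_{X_i}$ along $h$ columns with $l>r_j$. This shows that it lies in the ideal generated by the polynomials $\Delta_Y\prod_{a\in Y}t_a^{r_j}$ with $Y\subseteq X_i$ and $|Y|=h$. Hence $\theta_q(\sigma_{i,T}S_q)\subseteq I_h(t^{r_j}M_i)\subseteq\fq'$, as required.
\end{proof}

\begin{remark}
Let $A$ be nilpotent and $k=1$. Then $\mu=(1,\dots,1,0,\dots,0)$, where the number $h$ of ones satisfies $r_h>r_{h+1}$. Theorem~\ref{thm:gens} gives $\fq_{W,1}=I_2+(t^{r_h}M)+(M_{h+1})$, of degree $r_h$. These are the components found in \cite{AEKP}.
\end{remark}

\section{Matrix pencils}\label{sec:pencil}

In this section $\K$ is algebraically closed, and $I$ is the ideal of $2\times2$ minors of a two-column matrix of linear forms. Discarding unused variables, we assume that the entries span the linear forms of $R$. By the Kronecker--Weierstrass theorem (see \cite[Section~3]{CJ}), after row and column operations and a linear change of variables, the nonzero rows fall into blocks in disjoint sets of variables:
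\[
\begin{array}{lll}
\text{scroll:}&(x_{i,a},\ x_{i,a+1}),&0\le a<a_i,\\
\text{Jordan:}&(y_{j,a},\ \alpha_jy_{j,a}+y_{j,a+1}),&0\le a<l_j,\quad y_{j,l_j}=0,\\
\text{nilpotent:}&(z_{h,a},\ z_{h,a+1}),&0\le a\le b_h,\quad z_{h,0}=z_{h,b_h+1}=0.
\end{array}
\]
Here $a_i,l_j,b_h\ge1$, and the pairs $(\alpha_j,l_j)$ may repeat. Put $b=\max b_h$. Let
\[
S=\K[t,\xi_i,\eta_j]\big/\big((t-\alpha_j)^{l_j}\eta_j\big),
\]
and define $\psi:R\to S$ by $x_{i,a}\mapsto t^a\xi_i$, $y_{j,a}\mapsto(t-\alpha_j)^a\eta_j$ and $z_{h,a}\mapsto0$. Let $\mathfrak s$ be the preimage of the ideal of all the $\eta_j$. For each distinct pair $(\alpha,l)$ among the $(\alpha_j,l_j)$, put
\[
\fq_{\alpha,l}=\psi^{-1}\big((t-\alpha)^l,\ \eta_j:\ \alpha_j\ne\alpha\text{ or }l_j<l\big).
\]

\begin{theorem}\label{thm:pencil}
The ideal $I$ has the irredundant primary decomposition
\[
I=\mathfrak s\ \cap\ \bigcap_{(\alpha,l)}\fq_{\alpha,l}\ \cap\ (I+\fm^{b+1}).
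\]
The first term is omitted if there is no scroll block, and the last if there is no nilpotent block.
\end{theorem}

\begin{proof}
Let $\mathfrak z$ be generated by the $z_{h,a}$. For every row $(v,v')$ we have $z_{h,a}v'\equiv z_{h,a+1}v$ modulo $I$. So $z_{h,a}$ is killed modulo $I$ by any product of $a$ entries of the first column, and by any product of $b_h+1-a$ entries of the second. A product of $b_h$ entries is divisible by a product of one of these two kinds. Thus $\mathfrak z\fm^b\subseteq I$. Comparing degrees gives $I=(I+\mathfrak z)\cap(I+\fm^{b+1})$.

Next we show that $\ker\psi=I+\mathfrak z$. The inclusion $\supseteq$ holds because $\psi$ makes the second column $t$ times the first. Grade $R/(I+\mathfrak z)$ and $S$ by blocks. The minors allow a factor $t$ to be moved from one variable of a monomial to another. In a multidegree involving only scroll blocks, two monomials with the same sum of second indices are therefore congruent, so $\psi$ is injective there. In a multidegree involving Jordan blocks, all powers of $t$ can be moved onto any chosen Jordan variable. That graded piece is thus a quotient of $\K[t]/(g)$, where $g$ is the greatest common divisor of the $(t-\alpha_j)^{l_j}$ involved. It maps onto the corresponding piece of $S$, which is $\K[t]/(g)$. So $\psi$ is injective there too.

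Consider the ideals of $S$ that define $\mathfrak s$ and the $\fq_{\alpha,l}$. They are multigraded. They are primary, because the quotients are polynomial rings over $\K[t]$ or over $\K[t]/((t-\alpha)^l)$. A piece of $S$ involving no $\eta_j$ injects into the first quotient, and a piece with $g=(t-\alpha)^l$ injects into the quotient for $(\alpha,l)$. All other pieces are zero. So these ideals intersect in zero, and contraction gives the decomposition. If there is no scroll block, then $\mathfrak s=\fm$ contains the other terms.

The radical of $\fq_{\alpha,l}$ omits $y_{j,0}$ exactly when $\alpha_j=\alpha$ and $l_j\ge l$, so the radicals are distinct. Finally, each term omits an element of all the others. For $\fq_{\alpha_j,l_j}$ take $y_{j,l_j-1}y_{j,0}^{\,d}$ with $d$ large. For $\mathfrak s$ take a form mapping to $\xi_1^d\prod_j(t-\alpha_j)^{l_j}$ with $d$ large. For $I+\fm^{b+1}$ take $z_{1,1}$.
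\end{proof}

\end{document}
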